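\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\risk}{\widehat{\mathcal L}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Hg}{H^{\mathrm g}}
\newcommand{\dL}{d_{\mathrm L}}
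\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local geometry of wide deep networks:\\ The spectrum of the training Hessian, uniformly in the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral distribution of the full Hessian of the training loss of a deep nonlinear network. The widths are proportional to the input dimension $d$, the data come from a mixture model, and the number of samples is proportional to the number of parameters, which is of order $d^2$. The result holds on a single event of high probability for all labels and for all weights with bounded operator norms and delocalized backward signals. It therefore applies at weights fitted to the same data, by any algorithm run for any time, provided they lie in this set.

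The bulk is that of a sum of three matrices: an explicit matrix built from Kronecker products, a Wishart matrix, and an independent correlated Wigner matrix. It is given by a matrix Dyson equation. With the same uniformity we find the finitely many outliers of order $d$ and their eigenvectors, and the intermediate $O(d)$ eigenvalues of the Gauss--Newton and Gradient matrices. For one hidden layer we obtain scalar equations, which give the Wishart-plus-Wigner law of Pennington and Bahri for identical neurons and show how it fails otherwise. For deep networks with erf or sine activation on symmetric data, we show that every non-degenerate critical point in this set with non-vanishing residuals is a saddle of extensive index, once the last hidden layer has $1+\eps$ weights per sample.
\end{abstract}

\section{Introduction}

\subsection{Background}
What does the Hessian of a trained neural network look like? A decade of measurements has produced a stable answer \cite{SBL,GKX,Pap18,Pap20}. Almost all eigenvalues form a narrow bulk near zero, with a negative part that shrinks as the loss decreases. A few eigenvalues are far larger, they reflect the classes in the data, and their eigenvectors carry most of the gradient \cite{GRD}. Critical points of high loss appear to be saddles with a positive fraction of descent directions \cite{Dau}. The networks in these experiments are deep and wide, and their weights have been fitted to the data on which the Hessian is evaluated.

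The standard model for the bulk is due to Pennington and Bahri \cite{PB}. They split the Hessian into its Gauss--Newton part and a part linear in the residuals. They then postulated that the first is a Wishart matrix, that the second is a Wigner matrix with variance proportional to the loss, and that the two are free.

Rigorous work has followed two routes. The first keeps the number of neurons bounded, so that each block of the Hessian is a weighted sample covariance matrix \cite{LM,MBB,AMS,BGHJ23}. In this setting Ben Arous, Gheissari, Huang and Jagannath \cite{BGHJ25} built an \emph{effective spectral theory}. For Gaussian mixture data, they expressed the bulk and the outliers of the diagonal blocks through a Gram matrix of summary statistics, and followed them along online stochastic gradient descent. Their matrices are formed from test data, and they raise both training data and growing width as open directions. Montanari and Wang \cite{MW} treat the training Hessian after a bounded number of gradient steps, with the width fixed as $d\to\infty$. A replica computation for tree committee machines appears in \cite{ASM}.

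The second route takes wide networks, mostly at random weights. The Fisher matrix was studied in \cite{PW,KAA}, the Hessian at infinite width and fixed sample size in \cite{JGH}, and the neural tangent kernel with $n\asymp d$ samples in \cite{FW}. The work closest to ours in scaling is that of Benigni and Paquette \cite{BP}. They found the limiting spectrum of the tangent kernel, equivalently of the Gauss--Newton matrix of the square loss, for one hidden layer at Gaussian initialization with $n\asymp d^2$. To our knowledge, the spectral distribution of the Hessian itself was not known in this regime for general activations, even for one hidden layer at initialization.

\subsection{Our contributions}
We develop an effective spectral theory for the full training Hessian of networks of any fixed depth, with widths of order $d$ and $n\asymp d^2$ samples. All statements hold simultaneously over a set of weights that has full dimension in parameter space.
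\begin{itemize}
\item \emph{Bulk.} At resolution $1/d$, the spectral distribution is given by a matrix Dyson equation. The sample enters only through the empirical law of the first two derivatives of the loss and through finitely many matrices of size $O(d)$: Theorem~\ref{thm:bulk}.
\item \emph{Outliers and minibulk.} The eigenvalues of order $d$ are those of a matrix of bounded size indexed by pairs (component, output). For the Gauss--Newton and Gradient matrices, the eigenvalues of order one are those of an explicit matrix of rank $O(d)$: Theorem~\ref{thm:outliers}.
\item \emph{Wishart plus Wigner.} For one hidden layer the equation becomes scalar. The law of \cite{PB} appears for identical neurons. In general the residual part is not semicircular, and the two parts are not free: Corollary~\ref{cor:two}.
\item \emph{Saddles.} For erf and sine activations, non-degenerate critical points with non-vanishing residuals have extensive index above a sharp overparametrization threshold: Corollary~\ref{cor:saddle}.
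\end{itemize}

The main difficulty is the uniformity. A net of the parameter space has $\exp(Cd^2\log d)$ points, while an average over $n\asymp d^2$ samples typically deviates with probability $\exp(-cn)$. This is why the training loss need not be close to the test loss. We therefore treat the derivatives of the loss, and the $O(d)\times O(d)$ matrices mentioned above, as additional free parameters. We show that once they are frozen, the effect of one sample on the trace of the resolvent is, given the other samples, \emph{deterministic} up to $d^{-c}$, outside an event of probability $\exp(-d^{c})$. Deviations of the spectrum then have probability $\exp(-nd^{c})$, which beats the net. The use of concentration within each sample to beat the entropy of the weights is in the spirit of Bubeck and Sellke \cite{BS}.

The results have limits. The activation is smooth, so ReLU is excluded. We do not prove that unconstrained training stays in our set of weights. We also do not locate the edges of the bulk: Theorem~\ref{thm:bulk} leaves a vanishing fraction of the eigenvalues uncontrolled.

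\subsection{Deep networks on mixture data}\label{sec:setting}
Fix the depth $L$, the number of outputs $\cC$, and the number of mixture components $k$. Sample $i\le n$ belongs to component $c_i\in[k]$, and we condition on these hidden labels. The inputs are $x_i=\Psi_{c_i}(g_i)$, where the $g_i$ are independent standard Gaussian vectors in $\R^d$ and the maps $\Psi_c:\R^d\to\R^d$ are Lipschitz. This includes Gaussian mixtures with general covariances, and in particular the model $\Psi_c(g)=\mu_c+g/\sqrt\lambda$ of \cite{BGHJ25}. We write $\E_c,\prob_c$ for a fresh input from component $c$, and $i\in c$ for $c_i=c$.

The network has widths $d_0=d,d_1,\dots,d_L$ and parameters $\theta=(W^l,b^l)_{l\le L+1}\in\R^P$:
\[
h^0=x,\qquad z^l=W^lh^{l-1}+b^l,\qquad h^l=\sigma(z^l),\qquad f=W^{L+1}h^L+b^{L+1}\in\R^\cC .
\]
All sizes are controlled by one number $K\ge2$, which may grow as a small power of $d$.

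\begin{assumption}\label{ass:net}
We have $d/K\le d_l\le Kd$ and $d^2/K\le n\le Kd^2$. Each $\Psi_c$ is $K$-Lipschitz, with $\|\Psi_c(0)\|\le K\sqrt d$. The activation is $C^3$, and $|\sigma(0)|,|\sigma'|,|\sigma''|,|\sigma'''|\le K$.
\end{assumption}

\begin{defn}
Let $u^l_a=\sqrt d\,\partial f_a/\partial h^l$ be the backward signals, and $\omega=\max_{a\le \cC,\,1\le l\le L}\|u_a^l\|_\infty$. The set $\Theta_K$ of \emph{admissible weights} consists of those $\theta$ such that, for all $l$ and $c$,
\[
\|W^l\|\le K,\qquad \|b^l\|\le K\sqrt d,\qquad \prob_c(\omega\le K)\ge 1/2 .
\]
\end{defn}

Here $\|\cdot\|$ is the operator or Euclidean norm. The last condition says that no single neuron dominates the output on a typical input. For $L=1$ it reads $|W^2_{aj}|\le K/\sqrt d$. The set $\Theta_K$ is then convex, and our results cover the whole trajectory of any gradient method projected onto it. At any depth, suppose the other bounds hold with a constant $K_0$ and $W^{L+1}$ is drawn independently with $N(0,1/d)$ entries. Then each entry of $u_a^l$ is a centered Gaussian of bounded variance, so $\theta\in\Theta_K$ with high probability for $K=O(\log d)$.

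For a loss $\ell$ and labels $y_i$, let $\risk(\theta)=\frac1n\sum_i\ell(f(x_i),y_i)$. With $\nabla f\in\R^{P\times\cC}$, we study
\begin{equation}\label{eq:H}
\widehat H(\theta,r,D)=\frac1n\sum_{i=1}^n\nabla f(x_i)D_i\nabla f(x_i)^\top+\frac1n\sum_{i=1}^n\sum_{a=1}^\cC r_{ia}\nabla^2f_a(x_i).
\end{equation}
We call $(r,D)$ \emph{admissible} if the vectors $r_i\in\R^\cC$ and the symmetric matrices $D_i\in\R^{\cC\times\cC}$ have norm at most $K$. The Hessian $\nabla^2\risk$ is the case where $r_i$ and $D_i$ are the gradient and Hessian of $\ell(\cdot,y_i)$ at $f(x_i)$. We call $r_i$ the residuals. Dropping the second sum gives the Gauss--Newton matrix, and further replacing $D_i$ by $r_ir_i^\top$ gives the Gradient (empirical Fisher) matrix. For the cross-entropy loss admissibility is automatic. Our results hold for all admissible $(r,D)$ at once, so we assume nothing about the labels.

\subsubsection{Effective spectral theory}
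We first put the derivatives of $f$ in a convenient form. Let $N_0=d_0+\dots+d_L$, and stack $h=(h^0,\dots,h^L)$ and $b=(b^0,\dots,b^L)$ in $\R^{N_0}$, where $b^0$ is a dummy variable on which nothing depends. Set
\[
\delta_a=\sqrt d\,\nabla_bf_a,\qquad \Omega_a=\sqrt d\,\nabla_b^2f_a,\qquad J=\partial h/\partial b .
\]
Let $\cV$ be the space of directions $V=(V^1,\dots,V^L)$ of the hidden weight matrices, and $p=\dim\cV$. It contains all but $O(Kd)$ of the parameters. We regard $V$ as the $N_0\times N_0$ matrix with $V^l$ in block $(l,l-1)$. By Lemma~\ref{lem:deriv} below,
\begin{equation}\label{eq:deriv}
\sqrt d\,\nabla f_a[V]=\langle\delta_a,Vh\rangle,\qquad \sqrt d\,\nabla^2f_a[V,V]=\langle Vh,\Omega_aVh\rangle+2\langle V^\top\delta_a,JVh\rangle .
\end{equation}
Let $N=(\cC+1)N_0$, and define
\[
\xi=(h,\delta_1,\dots,\delta_\cC)\in\R^N,\qquad \iota V=\diag(V,V^\top,\dots,V^\top)\in\R^{N\times N}.
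\]
Let $Q_a$ be the symmetric $N\times N$ matrix whose only non-zero blocks are $\Omega_a$, $J$ and $J^\top$, in positions $(0,0)$, $(a,0)$ and $(0,a)$.

For $N\times N$ matrices $Q,Y$, the product $Q\otimes Y$ acts on $\R^{N\times N}$ by $X\mapsto QXY^\top$. We define an operator $[Q\otimes Y]$ on $\cV$ and, for an operator $M$ on $\cV$, an $N\times N$ partial trace $M\{Y\}$, by
\[
[Q\otimes Y]=\iota^*(Q\otimes Y)\iota,\qquad \tr(M\{Y\}Q)=\tr(M[Q\otimes Y])\quad\text{for all }Q .
\]
By \eqref{eq:deriv}, the $\cV$-block of $\sqrt d\,\nabla^2f_a$ is $[Q_a\otimes\xi\xi^\top]$.

Within component $c$ we center these objects:
\[
\zeta=\xi-\E_c\xi,\qquad \Sigma_c=\E_c\zeta\zeta^\top,\qquad Y=\zeta\zeta^\top-\Sigma_c,\qquad \bar Q_{ca}=\E_cQ_a,\qquad \tQ_a=Q_a-\bar Q_{ca}.
\]
Let $\gamma_c$ be the centered Gaussian $p\times\cC$ matrix whose columns have covariance
\begin{equation}\label{eq:gamma}
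\E\langle\gamma_{ca},V\rangle\langle\gamma_{ca'},V'\rangle=\tr\big(V^\top\Sigma_c^{\delta_a\delta_{a'}}V'\Sigma_c^{hh}\big)+\tr\big(V\Sigma_c^{h\delta_{a'}}V'\Sigma_c^{h\delta_a}\big),
\end{equation}
where superscripts denote blocks of $\Sigma_c$. The first term is the Kronecker factorization of Martens and Grosse \cite{MG}. The second term is in general of the same order.

The \emph{summary statistics} of the sample are the empirical law of $(c_i,r_i,D_i)$ and the $N\times N$ matrices
\begin{equation}\label{eq:AB}
A_{ca}=\frac{\sqrt d}n\sum_{i\in c}r_{ia}\tQ_a(x_i),\qquad B_{ca}=\frac{\sqrt d}n\sum_{i\in c}r_{ia}Y(x_i).
\end{equation}
Write $\bar r_c$, $\rho_c$ and $\bar D_c$ for the sums over $i\in c$ of $r_i/n$, $r_ir_i^\top/n$ and $D_i/n$. Define
\begin{align}
\cK&=\sum_{c,a}\Big(\sqrt d\,\bar r_{ca}\,\E_c[Q_a\otimes\zeta\zeta^\top]+[A_{ca}\otimes\Sigma_c]+[\bar Q_{ca}\otimes B_{ca}]\Big),\label{eq:K}\\
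\cW[M]&=\frac1n\sum_i\E\Big(\gamma_{c_i}D_i\big(I+s_{c_i}(M)D_i\big)^{-1}\gamma_{c_i}^\top\Big),\qquad s_c(M)=\frac1n\E\,\gamma_c^\top M\gamma_c,\label{eq:W}\\
\cS[M]&=\frac dn\sum_{c,a,a'}(\rho_c)_{aa'}\Big[\E_c\big(\tQ_a\,M\{\Sigma_c\}\,\tQ_{a'}\big)\otimes\Sigma_c\Big].\label{eq:S}
\end{align}
In \eqref{eq:W} the expectations are over $\gamma$ only. For a complex matrix, $\Im M=(M-M^*)/2\mathrm i$.

\begin{defn}\label{def:bulk}
For $z\in\C_+$, let $M(z)$ be the unique solution with $\Im M\succ0$ of
\begin{equation}\label{eq:MDE}
M=\big(\cK-z+\cW[M]-\cS[M]\big)^{-1}.
\end{equation}
The \emph{effective bulk} is the probability measure $\nu$ whose Stieltjes transform $S_\nu(z)=\int\frac{\nu(dx)}{x-z}$ equals $\frac1p\tr M(z)$.
\end{defn}

Lemma~\ref{lem:MDE} shows that this is well defined. The right side of \eqref{eq:MDE} sees $M$ only through the $\cC\times\cC$ matrices $s_c(M)$ and the $N\times N$ matrices $M\{\Sigma_c\}$. Let $\hat\nu(\cdot)$ denote the empirical spectral measure and $\dL$ the L\'evy distance.

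\begin{thm}[Bulk]\label{thm:bulk}
There is $\fc=\fc(L,\cC,k)>0$ such that the following holds for all large $d$. If Assumption~\ref{ass:net} holds with $K\le d^{\fc}$, then with probability at least $1-e^{-d/4}$,
\[
\sup_{\theta\in\Theta_K}\ \sup_{(r,D)\ \mathrm{admissible}}\ \dL\Big(\hat\nu\big(d\,\widehat H(\theta,r,D)\big),\,\nu\Big)\le d^{-\fc}.
\]
The same holds for the diagonal block of each $W^l$, $l\le L$, with $\cV$ replaced by the directions of that layer.
\end{thm}

For the Gauss--Newton and Gradient matrices, $\cK$ and $\cS$ vanish, and the sample enters only through the empirical law of $(c_i,D_i)$. For the square loss $D_i=I$. The Gauss--Newton matrix then has the same bulk on the training set as on a test set with the same component sizes, at every $\theta\in\Theta_K$, however much $\theta$ overfits. For the Hessian, any further difference between the training and test bulks is carried by $\bar r_c$, $\rho_c$, $A_{ca}$ and $B_{ca}$.

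We turn to the large eigenvalues. Let $\Phi_c=\E_c\nabla f$ and $\Phi=(\Phi_1,\dots,\Phi_k)$, and form the $k\cC\times k\cC$ matrices
\[
\mathbf G=\Phi^\top\Phi/d,\qquad\mathbf D=\diag(\bar D_1,\dots,\bar D_k).
\]
The \emph{effective outliers} are the non-zero eigenvalues of $\mathbf G\mathbf D$. The Jacobian $\nabla f$ is a quadratic polynomial in $\xi$. Let $\chi^{\rm lin}$ be the term linear in $\zeta$ in its expansion about $\E_c\xi$, and set
\[
H_{\rm mid}=\sum_c\E_c\big(\chi^{\rm lin}\bar D_c(\chi^{\rm lin})^\top\big).
\]
This matrix has rank at most $k\cC N$, and is determined by $\E_c\xi$, $\Sigma_c$ and $\bar D_c$.

\begin{thm}[Outliers and minibulk]\label{thm:outliers}
In the setting of Theorem~\ref{thm:bulk}, there is $\kappa=\kappa(L,\cC,k)$ such that, with $K_*=(K\log d)^\kappa$, the following hold with probability at least $1-e^{-d/4}$ for all $\theta\in\Theta_K$ and all admissible $(r,D)$.
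\begin{enumerate}
\item[(a)] $\|\widehat H-\Phi\mathbf D\Phi^\top\|\le K_*\sqrt d$, and $\|\frac1n\sum_i\nabla f(x_i)r_i-\sum_c\Phi_c\bar r_c\|\le K_*$.
\item[(b)] $\widehat H(\theta,0,D)-H_{\rm mid}$ is the sum of a matrix of rank at most $2k\cC$ and a matrix of Frobenius norm at most $K_*$.
\end{enumerate}
\end{thm}

By (a), the eigenvalues of $\widehat H/d$ are within $K_*/\sqrt d$ of the effective outliers padded with zeros. For the cross-entropy loss there are at most $k(\cC-1)$ effective outliers, since each $D_i$ annihilates the constant vector. This is the class/cross-class structure of \cite{Pap20}. If $v$ is a unit eigenvector of $\widehat H/d$ with eigenvalue $\lambda$, then $u=\Phi^\top v/\sqrt d$ satisfies $\|\lambda v-\Phi\mathbf Du/\sqrt d\|\le K_*/\sqrt d$, so $u$ approximately solves $\mathbf G\mathbf Du=\lambda u$. The gradient is aligned with the same space, the span of $\Phi$, whenever its norm is much larger than $K_*$; compare \cite{GRD}. By (b), the number of Gauss--Newton eigenvalues above any level agrees with that of $H_{\rm mid}$, up to a shift of the level by $\eps$ and an error of $2k\cC+K_*^2/\eps^2$ in the count.

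\subsubsection{The Wishart-plus-Wigner law and the index of critical points}
Equation \eqref{eq:MDE} simplifies under a symmetry. We say that we are in the \emph{odd setting} if $k=\cC=1$, the law of $x$ is symmetric, $\sigma$ is odd, and the biases are frozen at zero. Write $a_j$ for the output weights, $w_j$ for the rows of $W^L$, and
\[
\rho=\frac1n\sum_ir_i^2,\qquad q_j=\sqrt d\,a_j\sigma''(z^L_j),\qquad \alpha_j=\frac{\sqrt d}n\sum_ir_iq_j(x_i).
\]
In the next two results $K$ is fixed and $d$ is large. They hold with probability at least $1-e^{-d/4}$, for all $\theta\in\Theta_K$ and admissible $(r,D)$ at once.

\begin{cor}\label{cor:two}
In the odd setting, let $L=1$, $d_1=m$, $x\sim N(0,I_d)$, and $w_j\neq0$ for all $j$. With $Z\sim N(0,1)$, put
\[
v_j=d\,a_j^2\Var\sigma'(\|w_j\|Z),\qquad \beta_j=\frac{d^3\rho}{n}\,a_j^2\,\E\sigma''(\|w_j\|Z)^2,\qquad \Delta=\frac1m\sum_{j\ne j'}\frac{\langle w_j,w_{j'}\rangle^4}{\|w_j\|^4\|w_{j'}\|^4}.
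\]
For $z\in\C_+$, the Stieltjes transform of $\hat\nu(d\widehat H)$ is within $C_{K,z}(d^{-\fc}+\Delta^{1/4})$ of $\frac1m\sum_jt_j$, where $(t_j)\in\C_+^m$ is the unique solution of
\begin{equation}\label{eq:scalar}
\frac1{t_j}=\alpha_j-z+\frac{v_j}n\sum_i\frac{D_i}{1+sD_i}-\beta_jt_j,\qquad s=\frac dn\sum_jv_jt_j .
\end{equation}
\end{cor}

The quantity $\Delta$ is small when the neurons are incoherent; for Gaussian weights it is $O(1/d)$. Take the square loss, so that $D_i=1$ and $\rho=2\risk$, and suppose that $\alpha=0$. We will see that the latter holds at every critical point when $\sigma=\operatorname{erf}$. If $|a_j|$ and $\|w_j\|$ do not depend on $j$, then \eqref{eq:scalar} reads
\begin{equation}\label{eq:PB}
\frac1t=-z+\frac{v}{1+(p/n)vt}-\beta t .
\end{equation}
This is the free additive convolution of a Marchenko--Pastur law with a semicircle law of variance proportional to the loss. It is the law that \cite{PB} postulated, there for ReLU networks. For unequal neurons, the residual part alone has a \emph{mixture} of semicircle laws, with variances $\beta_j$. Expanding \eqref{eq:scalar} at $z=\infty$ shows that the third moment of the bulk exceeds that of the free convolution of the two parts by three times the empirical covariance of $(v_j,\beta_j)$. Freeness thus fails, for example, when the $\|w_j\|$ are equal and the empirical law of $\sqrt d\,|a_j|$ is not concentrated at a point.

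\begin{cor}\label{cor:saddle}
In the odd setting with any depth $L$, suppose that $\sigma''(t)=e_1\sigma(t)+e_2t\sigma'(t)$ for constants $e_1,e_2$, as holds for $\operatorname{erf}$ and $\sin$. Suppose that $d_Ld_{L-1}\ge(1+1/K)n$, and let $(r,D)$ be the derivatives of the loss. There is $\eps=\eps(K,L,\sigma)>0$ with the following property. If
\[
\Cov(h^{L-1})\succeq I/K,\qquad \Cov(q)\succeq I/K,\qquad \rho\ge1/K,\qquad\|\nabla\risk(\theta)\|\le\eps/\sqrt d,
\]
then $\nabla^2\risk(\theta)$ has at least $\eps P$ eigenvalues below $-\eps/d$.
\end{cor}

In particular, every local minimum in $\Theta_K$ that has admissible $(r,D)$ and satisfies the two covariance bounds has mean squared residual below $1/K$. The loss need not be convex. The threshold of one weight per sample is sharp for $L=1$ (Remark~\ref{rem:sharp}). Earlier results excluding bad local minima rely on piecewise linear activations with added noise \cite{SC}, or on quadratic activations \cite{SJL}.

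\subsection{A uniform law for sums of random Kronecker products}
Theorem~\ref{thm:bulk} is a case of a random matrix result that does not refer to networks. Let $\cV$ be a Euclidean space of dimension $p$, let $\iota:\cV\to\R^{N\times N}$ be linear, and let $R_1,\dots,R_\cC$ be $N\times N$ matrices of norm at most one. For $X\in\R^{N\times N}$, let $\Lambda(X)$ be the $p\times\cC$ matrix with columns $\Lambda_a(X)=\iota^*(R_aX)$. For each $\theta$ in a set $\Theta$ and each component $c$, we are given a function $w=(\xi,Q_1,\dots,Q_\cC)$ of $g\in\R^d$, with $\xi\in\R^N$ and $Q_a$ real symmetric. We measure $w$ in the Euclidean and Frobenius norms. Consider
\begin{equation}\label{eq:model}
H=\frac1n\sum_i\Lambda(\xi_i\xi_i^\top)D_i\Lambda(\xi_i\xi_i^\top)^\top+\frac{\sqrt d}n\sum_{i,a}r_{ia}\big[Q_a(g_i)\otimes\xi_i\xi_i^\top\big],\qquad\xi_i=\xi(g_i),
\end{equation}
where sample $i$ uses the function of component $c_i$. For a network, with $R_a\xi=(\delta_a,0,\dots,0)$, this is the $\cV$-block of $d\widehat H$.

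\begin{assumption}\label{ass:gen}
We have $d^2/K\le n,p\le Kd^2$, $N\le Kd$ and $\|\iota\|\le K$. The set $\Theta$ lies in a ball of radius $d^2$ in dimension at most $Kd^2$, and $\|w_\theta(g)-w_{\theta'}(g)\|\le d^3(1+\|g\|)\|\theta-\theta'\|$. For each $\theta$ and $c$ there is a closed set $\cG\subset\R^d$ of Gaussian measure at least $1/2$ such that, with $t=\dist(\cdot,\cG)$, for all $g,g'$,
\begin{gather*}
\|w(g)-w(g')\|\le K(1+t(g'))\|g-g'\|,\\
\|Q_a(g)\|\le K(1+t(g)),\qquad\|Q_a(g)\|_F\le K\sqrt d,\qquad\|\xi(g)\|\le K(\sqrt d+\|g\|).
\end{gather*}
\end{assumption}

Let $\gamma_c$ be centered Gaussian with the covariance of $\Lambda(\zeta'\zeta'^\top)$, where $\zeta'\sim N(0,\Sigma_c)$. For a network this is \eqref{eq:gamma}, by Wick's formula. Define $\nu$ by \eqref{eq:AB}--\eqref{eq:MDE}.

We also introduce a Gaussian model. For sample $i$, write $\tQ=\sum_ar_{ia}\tQ_a$ and $\Sigma=\Sigma_{c_i}$. Diagonalizing the covariance of $\tQ$ gives real symmetric matrices $Q^{(j)}$, in the span of the values of $\tQ$, with $\sum_jQ^{(j)}\otimes Q^{(j)}=\E\,\tQ\otimes\tQ$. Let $U_{ij}$ be independent $N\times N$ GUE matrices with entries of variance one, and let $\gamma^{(i)}$ be independent copies of $\gamma_{c_i}$. Set
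\begin{equation}\label{eq:Hg}
\Hg=\cK+\frac1n\sum_i\gamma^{(i)}D_i\gamma^{(i)\top}+\cN,\qquad \cN=\sum_i\cN_i,\qquad\cN_i=\frac{\sqrt d}n\sum_j\big[Q^{(j)}\otimes\Sigma^{1/2}U_{ij}\Sigma^{1/2}\big].
\end{equation}
Let $\nu^{\rm g}$ be the mean of $\hat\nu(\Hg)$ over these auxiliary Gaussian variables.

\begin{thm}\label{thm:gen}
There is $\fc=\fc(\cC,k)>0$ such that the following holds for all large $d$. If Assumption~\ref{ass:gen} holds with $K\le d^\fc$, then with probability at least $1-e^{-d/3}$, for all $\theta\in\Theta$ and all admissible $(r,D)$, both $\dL(\hat\nu(H),\nu)$ and $\dL(\hat\nu(H),\nu^{\rm g})$ are at most $d^{-\fc}$.
\end{thm}

The proof uses several known devices. These are concentration of quadratic forms for sample covariance matrices \cite{BZ,LLC}, iterated gradient bounds for polynomials \cite{AW}, Lindeberg replacement \cite{Cha}, the fixed point approach to matrix Dyson equations \cite{HRS}, and the absorption of errors into a matrix-valued spectral parameter \cite{HT}. The step that yields uniformity is Proposition~\ref{prop:one}.

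\section{Spectral theory for sums of random Kronecker products}
In this section we prove Theorem~\ref{thm:gen}. The letter $\kappa$ denotes constants that depend only on $\cC$ and $k$, later also on $L$, and may change from line to line. We write $X\lesssim y$ if
\[
\|X\|_{L^q}\le(qK)^\kappa y\qquad\text{for all }q\ge2 .
\]
For deterministic $X$ this means $|X|\le K^\kappa y$. Such bounds may be multiplied, by H\"older's inequality. The trace norm is $\|\cdot\|_1$. Unless stated otherwise, $\eta=\Im z\ge1/K$.

We use three standard facts. Let $g$ be a standard Gaussian vector, $\varphi$ a real locally Lipschitz function, $\cG$ a closed set, and $\cN$ a centered Gaussian Hermitian matrix. By \cite{Pis}, \cite{Mau} and \cite{Buc} respectively, for real $q\ge2$ and integer $j\ge1$,
\begin{gather}
\|\varphi-\E\varphi\|_{L^q}\le2\sqrt q\,\big\|\|\nabla\varphi\|\big\|_{L^q},\label{eq:pisier}\\
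\E\exp\big(\dist(g,\cG)^2/4\big)\le1/\prob(\cG),\label{eq:maurey}\\
\E\tr\cN^{2j}\le(2j-1)!!\,\tr(\E\cN^2)^j.\label{eq:nck}
\end{gather}

\subsection{Isolating the Kronecker part}\label{sec:isolate}
For sample $i$, evaluate $Y$ and $\tQ=\sum_ar_{ia}\tQ_a$ at $g_i$, and set
\[
\hat\gamma_i=\Lambda(Y),\qquad F_i=\frac1n\hat\gamma_iD_i\hat\gamma_i^\top,\qquad Z_i=\frac{\sqrt d}n\big([\tQ\otimes Y]-\E[\tQ\otimes Y]\big),\qquad H^\flat=\cK+\sum_i(F_i+Z_i).
\]

\begin{lem}\label{lem:rank}
We have $\dL(\hat\nu(H),\hat\nu(H^\flat))\le K^\kappa/d$.
\end{lem}
\begin{proof}
Expanding the product gives
\[
Q_a\otimes\zeta\zeta^\top=\E_c(Q_a\otimes\zeta\zeta^\top)+\tQ_a\otimes\Sigma_c+\bar Q_{ca}\otimes Y+\big(\tQ_a\otimes Y-\E_c\,\tQ_a\otimes Y\big).
\]
Hence $H^\flat$ is obtained from \eqref{eq:model} by replacing $\xi\xi^\top$ with $Y$ in the first sum and with $\zeta\zeta^\top$ in the second. Consider the $V\in\cV$ such that, for all $c$ and $a$,
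\[
(\iota V)\E_c\xi=0,\qquad(\iota V)^\top R_a\E_c\xi=0,\qquad\langle V,\Lambda_a(\Sigma_c)\rangle=0 .
\]
For these $V$ we have $(\iota V)\xi=(\iota V)\zeta$ and $\langle V,\Lambda_a(\xi\xi^\top)\rangle=\langle V,\Lambda_a(Y)\rangle$. The quadratic forms of $H$ and $H^\flat$ thus agree on a subspace of codimension at most $K^\kappa d$, and interlacing gives the claim.
\end{proof}

\emph{From now on we ignore \eqref{eq:AB} and treat $A_{ca},B_{ca}$ as free parameters}, ranging over symmetric matrices of Frobenius norm at most $d^2$. For fixed $(\theta,r,D,A,B)$, the matrix $\cK$ is deterministic and the summands $F_i+Z_i$ are independent. We restore \eqref{eq:AB} in Section~\ref{sec:proofgen}, after a union bound.

Let $\cW_i$ be the $i$-th term of \eqref{eq:W}, including the factor $1/n$, and let
\begin{equation}\label{eq:Si}
\cS_i[M]=\frac d{n^2}\big[\E(\tQ M\{\Sigma\}\tQ)\otimes\Sigma\big]=\E\,\cN_iM\cN_i .
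\end{equation}
The second equality follows from $\E\,UTU=(\tr T)I$ for a GUE matrix $U$. Then $\cS=\sum_i\cS_i$. We put $\cR_i=\cW_i-\cS_i$ and $\cR=\sum_i\cR_i$.

\subsection{Estimates for a single sample}
Fix $i$, and drop the indices $i$ and $c_i$. Let $\varphi$ be a polynomial in $(\zeta,\tQ)$, with gradient $\nabla\varphi$ in these variables. The chain rule, Assumption~\ref{ass:gen}, \eqref{eq:pisier} and \eqref{eq:maurey} give
\begin{equation}\label{eq:P}
\|\nabla\varphi\|\lesssim y\quad\Longrightarrow\quad\varphi-\E\varphi\lesssim y .
\end{equation}
Call a random vector or tensor $X$ \emph{flat} if $\langle v,X\rangle\lesssim\|v\|$ for all deterministic $v$, where tensors carry the Euclidean norm. Let $X$ be flat, $T$ a deterministic linear map, and $X'$ any random tensor. Then
\begin{equation}\label{eq:flat}
\|TX\|\lesssim\|T\|_F,\qquad\|\E\,X'\otimes X\|_F^2\lesssim\E\|X'\|_F^2 .
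\end{equation}
The first bound is Minkowski's inequality over the rows of $T$. The second is Cauchy--Schwarz, applied to each coordinate of $X'$.

By \eqref{eq:P}, $X=(\zeta,\tQ)$ is flat. The gradient of $\langle T,XX^\top\rangle$ is $(T+T^\top)X$, so \eqref{eq:flat} and \eqref{eq:P} show that $XX^\top-\E XX^\top$ is flat. In particular, $Y$ and $\tQ\otimes\zeta-\E\,\tQ\otimes\zeta$ are flat. We also have
\begin{equation}\label{eq:sizes}
\|\Sigma\|,\ \|\Cov\gamma\|,\ \|\tQ\|\lesssim1,\qquad\|\zeta\|,\ \|\tQ\|_F\lesssim\sqrt d,\qquad\|Y\|_F,\ \|\hat\gamma\|_F,\ \|\gamma\|_F\lesssim d .
\end{equation}

For an operator $T$ on $\cV$, possibly complex, write $\hat T=\iota T\iota^*$, so that $\|\hat T\|_F\lesssim d\|T\|$. The linear map $X\mapsto T\{X\}$ has the same entries as $\hat T$, rearranged. By duality, $\|T\{X\}\|\le\|\hat T\|\|X\|_1$. Therefore, for deterministic $T$,
\begin{equation}\label{eq:partial}
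\|T\{Y\}\|_F,\ \|T\{\Sigma\}\|,\ \|T\{\zeta\zeta^\top\}\|\lesssim d\|T\|,\qquad\|\cS_i[T]\|\lesssim\|T\|/n .
\end{equation}

\begin{lem}\label{lem:single}
We have $\|Z\|\lesssim d^{-1/2}$ and $\|Z\|_F\lesssim1$. For deterministic $T,T'$ of norm at most one,
\[
\Big\|\frac1n\hat\gamma^\top T\hat\gamma-s(T)\Big\|\lesssim d^{-1/2},\qquad\tr(TZ)\lesssim d^{-1/2},\qquad\tr(TZT'Z)-\tr(T\cS_i[T'])\lesssim d^{-1/2}.
\]
\end{lem}
\begin{proof}
\emph{The quadratic form.} Each entry of $\hat\gamma^\top T\hat\gamma/n$ has gradient in $\zeta$ of norm at most $K^\kappa\|\hat\gamma\|_F\|\zeta\|/n\lesssim d^{-1/2}$. By \eqref{eq:P}, it remains to compare the mean with $s(T)$. The covariances of $\hat\gamma$ and $\gamma$ differ by the image under $\Lambda\otimes\Lambda$ of the fourth cumulant tensor $\mathsf k$ of $\zeta$. For a symmetric $3$-tensor $S$, let $\varphi_S=\langle S,\zeta^{\otimes3}-3\Sigma\otimes\zeta\rangle$. Its gradient is $3S(Y,\cdot)$, so $\varphi_S-\E\varphi_S\lesssim\|S\|_F$ by \eqref{eq:flat} and \eqref{eq:P}. Hence
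\[
\langle\mathsf k,e_j\otimes S\rangle=\Cov(\zeta_j,\varphi_S)\lesssim\|S\|_F .
\]
Since $\mathsf k$ is symmetric, summing over $j\le N$ gives $\|\mathsf k\|_F\lesssim\sqrt d$. The two means therefore differ by at most $K^\kappa\|T\|_F\|\mathsf k\|_F/n\lesssim d^{-1/2}$.

\emph{The linear term.} Let $\varphi=\tr(\hat T(\tQ\otimes Y))$, so that $\tr(TZ)=\frac{\sqrt d}n(\varphi-\E\varphi)$. It suffices to show that $\|\nabla\varphi\|\lesssim d$. The gradient in $\tQ$ has norm at most $\|T\{Y\}\|_F\lesssim d$. For $v\in\R^N$, let $I_v:\R^N\to\R^N\otimes\R^N$ be the map $u\mapsto u\otimes v$. The derivative in $\zeta$ along $v$ is
\[
\tr\big(\hat T(I_\zeta\tQ I_v^\top+I_v\tQ I_\zeta^\top)\big).
\]
So $\nabla_\zeta\varphi$ is the image of $\tQ\otimes\zeta$ under a linear map of Frobenius norm at most $2\|\hat T\|_F$, and $\|\nabla_\zeta\varphi-\E\nabla_\zeta\varphi\|\lesssim d$ by flatness. The matrix $\E I_\zeta\tQ$ has rank at most $N$, and Frobenius norm $\lesssim\sqrt d$ by \eqref{eq:flat}. Its trace norm is thus $\lesssim d$, which gives $\|\E\nabla_\zeta\varphi\|\lesssim d$.

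\emph{The norms and the quadratic term.} Let $Z'=\frac{\sqrt d}n[\tQ\otimes\zeta\zeta^\top]$. By \eqref{eq:sizes}, $\|Z'\|\lesssim d^{-1/2}$ and $\|Z'\|_F\lesssim1$. By \eqref{eq:flat},
\[
\|Z-Z'\|_F\le K^\kappa d^{-3/2}\big(\|\tQ\|_F\|\Sigma\|_F+\|\E\,\tQ\otimes Y\|_F\big)\lesssim d^{-1/2}.
\]
This proves the norm bounds, and lets us replace $Z$ by $Z'$ in the last claim. Since $\tQ\otimes\zeta\zeta^\top=I_\zeta\tQ I_\zeta^\top$ and $T\{\zeta\zeta^\top\}=I_\zeta^\top\hat TI_\zeta$,
\[
\tr(TZ'T'Z')=\frac d{n^2}\tr\big(T\{\zeta\zeta^\top\}\,\tQ\,T'\{\zeta\zeta^\top\}\,\tQ\big).
\]
Replace the two factors $\zeta\zeta^\top$ by $\Sigma$, one at a time. We bound $T\{Y\}$ (or $T'\{Y\}$) and one copy of $\tQ$ in Frobenius norm, and the other two factors in operator norm. By \eqref{eq:partial}, each replacement costs $\lesssim d^{-3}\cdot d\cdot\sqrt d\cdot d=d^{-1/2}$. The resulting quadratic form in $\tQ$ has mean $\tr(T\cS_i[T'])$, and gradient $\lesssim d^{-3}\cdot d^2\cdot\sqrt d$. We conclude by \eqref{eq:P}.
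\end{proof}

\subsection{Well-posedness of the effective bulk equation}
Let $\mathbb B_\eps=\{M:\Im M\succeq\eps M^*M\}$. This is the closed operator norm ball with center $\mathrm iI/2\eps$ and radius $1/2\eps$. It contains $T^{-1}$ whenever $\Im T\preceq-\eps I$. In particular, $\mathbb B_\eta$ contains the resolvent at $z$ of every Hermitian matrix, and all averages of such resolvents. For real symmetric $D$, write $\psi(s)=D(I+sD)^{-1}$. Then
\begin{equation}\label{eq:psi}
\psi(s)-\psi(s')=\psi(s)(s'-s)\psi(s').
\end{equation}

\begin{lem}\label{lem:psi}
Let $\gamma$ be a real $p\times\cC$ matrix, random or not, and let $m=\E\|\gamma\|_F^2/n$. Let $M\in\mathbb B_\eps$ and $s=\E\gamma^\top M\gamma/n$. Then $\psi(s)$ exists, $\Im\psi(s)\preceq0$, and $\|\psi(s)\|\le\|D\|(2+m\|D\|/\eps)$.
\end{lem}
\begin{proof}
For $y\in\C^\cC$, Cauchy--Schwarz gives $\|sy\|^2\le\frac mn\E\|M\gamma y\|^2\le\frac m\eps\Im(y^*sy)$. Given $u$, put $y=Du$ and $v=u+sy$. Since $y^*u$ is real, $\Im(y^*v)=\Im(y^*sy)\ge0$. Hence $\|v-u\|^2\le\frac m\eps\|D\|\|u\|\|v\|$, which implies $\|u\|\le(2+m\|D\|/\eps)\|v\|$. So $I+sD$ is invertible and $y=\psi(s)v$, and all three claims follow.
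\end{proof}

By this lemma and \eqref{eq:Si}, the map $\cR$ is bounded on each $\mathbb B_\eps$, holomorphic in its interior, and satisfies $\Im\cR\preceq0$. Together with \eqref{eq:sizes}--\eqref{eq:psi}, the lemma also gives, for $M,M'\in\mathbb B_{1/K}$,
\begin{equation}\label{eq:Rlip}
\|\cW_i[M]\|\lesssim1/n,\qquad\|\cR[M]\|\lesssim1,\qquad\|\cR[M]-\cR[M']\|\lesssim\|M-M'\|.
\end{equation}

\begin{lem}\label{lem:MDE}
For every operator $\mathsf z$ with $\Im\mathsf z\succ0$, the equation $M=(\cK-\mathsf z+\cR[M])^{-1}$ has a unique solution with $\Im M\succ0$. It is the limit of the fixed point iteration, it is holomorphic in $\mathsf z$, and $\|M(\mathsf z)\|\le\|(\Im\mathsf z)^{-1}\|$. The function $\frac1p\tr M(z)$ is the Stieltjes transform of a probability measure.
\end{lem}
\begin{proof}
Let $\Im\mathsf z\succeq\eta I$ with any $\eta>0$, and let $0<\eps<\eta$. For $M\in\mathbb B_\eps$, the matrix $M'=(\cK-\mathsf z+\cR[M])^{-1}$ lies in $\mathbb B_\eta$, and its inverse is bounded uniformly in $M$. Thus $\Im M'-\eps M'^*M'\succeq(\eta-\eps)M'^*M'$ is uniformly positive definite. This means that $M\mapsto M'$ sends $\mathbb B_\eps$ into a smaller concentric ball.

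The Earle--Hamilton theorem \cite{EH} states that a holomorphic map of a bounded domain strictly inside itself has a unique fixed point, to which all iterates converge. Every $M$ with $\Im M\succ0$ is interior to $\mathbb B_\eps$ for small $\eps$, so existence and uniqueness follow. The iterates are holomorphic in $\mathsf z$ and locally bounded, so their limit is holomorphic. Finally,
\begin{equation}\label{eq:largez}
zM(z)+I=(\cK+\cR[M(z)])M(z)
\end{equation}
tends to zero as $z=\mathrm i\eta\to\mathrm i\infty$. Since $\frac1p\tr M$ maps $\C_+$ to $\C_+$, it is the Stieltjes transform of a probability measure.
\end{proof}

\subsection{The effect of one sample on the resolvent}
The hypotheses of Theorem~\ref{thm:gen} weaken as $K$ grows. For the rest of this section we therefore take $K=d^{3\fc}$, where $\fc$ is small in terms of the constants $\kappa$ below and $d$ is large.

\begin{prop}\label{prop:one}
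Let $H_0$ be any deterministic Hermitian operator, let $G=(H_0-z)^{-1}$, and define
\[
\cE(X)=\eta\Big(\tr(H_0+X-z)^{-1}-\tr G+\tr\big(G^2\cR_i[G]\big)\Big).
\]
Then $\cE(F_i+Z_i)\lesssim d^{-1/2}$ and $\E\,\cE(\frac1n\gamma^{(i)}D_i\gamma^{(i)\top}+\cN_i)\lesssim d^{-1/2}$. Moreover,
\begin{equation}\label{eq:expmom}
\E\exp\big(K^5|\cE(F_i+Z_i)|\big)\le5 .
\end{equation}
\end{prop}
\begin{proof}
We drop the index $i$. Let $G_F=(H_0+F-z)^{-1}$ and $\hat s(T)=\hat\gamma^\top T\hat\gamma/n$. The Woodbury identity reads
\begin{equation}\label{eq:woodbury}
G_F=G-\frac1nG\hat\gamma\,\psi(\hat s(G))\,\hat\gamma^\top G .
\end{equation}
Hence $\tr G_F-\tr G=-\tr(\psi(\hat s(G))\hat s(G^2))$, while $\tr(G^2\cW_i[G])=\tr(\psi(s(G))s(G^2))$. Both values of $\psi$ are $\lesssim1$ by Lemma~\ref{lem:psi}. Lemma~\ref{lem:single} and \eqref{eq:psi} then give
\[
\tr G_F-\tr G+\tr(G^2\cW_i[G])\lesssim d^{-1/2}\eta^{-2}.
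\]
Next, the resolvent expansion gives
\[
\big|\tr(H_0+F+Z-z)^{-1}-\tr G_F+\tr(G_F^2Z)-\tr(G_F^2ZG_FZ)\big|\le\eta^{-4}\|Z\|\|Z\|_F^2 .
\]
The matrices $G_F-G$ and $G_F^2-G^2$ have rank at most $2\cC$. Replacing $G_F$ by $G$ in the last two traces therefore costs at most $6\cC(\eta^{-2}\|Z\|+\eta^{-3}\|Z\|^2)$. This step needs no independence between $F$ and $Z$. The first claim now follows from Lemma~\ref{lem:single} and $\eta^{-1}\le K$.

The same computation applies to the Gaussian summand. By \eqref{eq:pisier}, $\|\gamma^\top T\gamma/n-s(T)\|\lesssim\|T\|/d$. Since $\|\E\cN_i^2\|=\|\cS_i[I]\|\lesssim1/n$, inequality \eqref{eq:nck} with $j\ge2$ gives $\|\cN_i\|\lesssim p^{1/4}n^{-1/2}\lesssim d^{-1/2}$ and $\|\cN_i\|_F\lesssim1$. Finally, $\E\tr(G^2\cN_i)=0$ and $\E\tr(G^2\cN_iG\cN_i)=\tr(G^2\cS_i[G])$. This proves the second claim.

For \eqref{eq:expmom} we need, in addition, a crude bound that is valid for all $g$. Write $\cE(g)=\cE(F+Z)$. The set
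\[
\cG'=\cG\cap\{|\cE|\le1\}\cap\{\|g\|\le2\sqrt d\}
\]
has measure at least $1/4$. Take $g'\in\cG'$ and any $g$, and put $u=\|g-g'\|$. Since $t(g')=0$, Assumption~\ref{ass:gen} gives
\[
\|\tQ(g)-\tQ(g')\|_1\le K^\kappa\sqrt d\,u,\qquad\|Y(g)-Y(g')\|_1\le K^\kappa u(\sqrt d+u),\qquad\|\tQ(g)\|_1,\ \|Y(g')\|_1\le K^\kappa d .
\]
Therefore $\|Z(g)-Z(g')\|_1\le K^\kappa(u+u^2/\sqrt d)$. Changing $Z$ moves $\cE$ by at most $\eta^{-1}$ times this amount. Changing $F$ is a perturbation of rank at most $2\cC$, and moves $\cE$ by at most $4\cC$. With $t'=\dist(g,\cG')$, we obtain
\[
|\cE|\le K^\kappa\big(1+t'+t'^2/\sqrt d\big).
\]
If $\fc$ is small, this implies $2K^5|\cE|\le K^{\kappa_1}+t'^2/4$, for a constant $\kappa_1\geq 1$ that does not depend on $\fc$. By \eqref{eq:maurey}, $\E\exp(2K^5|\cE|)\le4e^q$, where $q=K^{\kappa_1}$. On the other hand, the first claim and Markov's inequality with this same $q$ give
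\[
\prob(|\cE|>K^{-5})\le\big(K^5(qK)^\kappa d^{-1/2}\big)^q\le e^{-q},
\]
again if $\fc$ is small. By Cauchy--Schwarz, the left side of \eqref{eq:expmom} is at most $e+2$.
\end{proof}

\subsection{Deterministic equivalent for the Gaussian model}

\begin{prop}\label{prop:gauss}
We have $\|\E(\Hg-z)^{-1}-M(z)\|\lesssim d^{-1/2}/\eta$. This remains true if the covariances of the $\gamma_c$ are replaced, in both $\Hg$ and \eqref{eq:MDE}, by any others of norm at most $K^\kappa$.
\end{prop}
\begin{proof}
Let $G=(\Hg-z)^{-1}$, $\bar G=\E G$ and $G^\circ=G-\bar G$.

\emph{Step 1: a variance bound.} For deterministic $T$, we claim that
\begin{equation}\label{eq:var}
\E|\tr(TG^\circ)|^2\lesssim\|T\|_F^2/d .
\end{equation}
We apply \eqref{eq:pisier} with $q=2$ in the standard Gaussian variables that underlie $\Hg$. Let $T'=GTG$. The squared gradient in the variables of $\cN$ equals $\sum_i\E|\tr(T'\cN_i)|^2$, computed with $T'$ held fixed. Let $\tr_1$ be the partial trace over the first factor. Since $\E|\tr(XU)|^2=\|X\|_F^2$ for a GUE matrix $U$, flatness of $\tQ$ gives
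\[
\E|\tr(T'\cN_i)|^2\le\frac d{n^2}\|\Sigma\|^2\,\E\big\|\tr_1\big(\hat T'(\tQ\otimes I)\big)\big\|_F^2\le K^\kappa\frac d{n^2}\|T'\|_F^2 .
\]
The squared gradient in the variables of the $\gamma^{(i)}$ is at most $K^\kappa n^{-2}\|T'\|_F^2\|\sum_i\gamma^{(i)}\gamma^{(i)\top}\|$. A $p\times n$ standard Gaussian matrix has mean squared norm $O(n+p)$. Applying this to each component and each output shows that the last factor has mean $\lesssim n$. This proves \eqref{eq:var}.

\emph{Step 2: the Wigner term.} Gaussian integration by parts gives
\[
\E\,\cN G=-\E\,\cS[G]G=-\cS[\bar G]\bar G-\E\,\cS[G^\circ]G .
\]
Fix $i$ and let $\Upsilon=(G^{\circ*})\{\Sigma\}$. For a unit vector $v$, we have $e_j^\top\Upsilon v=\tr(G^{\circ*}[ve_j^\top\otimes\Sigma])$, which has second moment $\lesssim1$ by \eqref{eq:var}. Summing over $j$ gives $\|\E\Upsilon^*\Upsilon\|\lesssim d$. For a unit vector $u$,
\[
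\cS_i[G^\circ]^*u=\frac d{n^2}\,\E_{\tQ}\ \iota^*(\tQ\otimes I)(\Upsilon\otimes I)(\tQ\otimes\Sigma)\iota u ,
\]
where $\tQ$ is independent of $\Upsilon$. Hence $\E\|\cS_i[G^\circ]^*u\|\lesssim d^{3/2}/n^2$. Summing over $i$, we get $\|\E\,\cS[G^\circ]G\|\lesssim d^{-1/2}$.

\emph{Step 3: the Wishart term.} Fix $i$, and write $\gamma=\gamma^{(i)}$ and $F=\gamma D_i\gamma^\top/n$. Let $G_i$ be the resolvent of $\Hg-F$, which is independent of $\gamma$. As in \eqref{eq:woodbury},
\[
FG=\frac1n\gamma\,\psi(\hat s)\,\gamma^\top G_i,\qquad G-G_i=-\frac1nG_i\gamma\,\psi(\hat s)\,\gamma^\top G_i,\qquad\hat s=\frac1n\gamma^\top G_i\gamma .
\]
We have $\|\hat s-s(G_i)\|\lesssim1/d$ by \eqref{eq:pisier}, and $\|s(G_i)-s(G)\|\lesssim1/n$ because $G-G_i$ has rank at most $\cC$. Also $\E\|s(G^\circ)\|^2\lesssim d^{-3}$ by \eqref{eq:var}. Thus $\E\|\hat s-s(\bar G)\|^2\lesssim d^{-2}$.

Both $\psi(\hat s)$ and $\psi(s(\bar G))$ are $\lesssim1$ by Lemma~\ref{lem:psi}. For a deterministic unit vector $u$, the vectors $\gamma^\top u$, $\gamma^\top G_iu$ and $\gamma^\top G_i^\top u$ have norm $\lesssim1$. Testing the two identities against unit vectors, and using \eqref{eq:psi}, we find
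\[
\|\E FG-\cW_i[\bar G]\,\E G_i\|\lesssim\frac1{nd},\qquad\|\bar G-\E G_i\|\lesssim\frac1n .
\]

\emph{Step 4: stability.} Take expectations in $(\Hg-z)G=I$. Steps 2 and 3, with \eqref{eq:Rlip}, give
\[
\big\|(\cK-z+\cR[\bar G])\bar G-I\big\|\lesssim d^{-1/2}.
\]
The matrix $M'=(\cK-z+\cR[\bar G])^{-1}$ lies in $\mathbb B_\eta$, so $\|\bar G-M'\|\lesssim d^{-1/2}/\eta$. By \eqref{eq:Rlip}, the same bound holds for $X=\cR[\bar G]-\cR[M']$. In particular $\|X\|\le\eta/4$. Now $M'$ solves the equation of Lemma~\ref{lem:MDE} exactly, with $\mathsf z=z-X$, so $M'=M(z-X)$. The function $\lambda\mapsto M(z-\lambda X)$ is holomorphic and bounded by $2/\eta$ for $|\lambda|<\eta/(2\|X\|)$. The Schwarz lemma gives $\|M'-M(z)\|\le8\|X\|/\eta^2$, which completes the proof. We used nothing about $\Cov\gamma_c$ except its norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:proofgen}
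Fix $\pi=(\theta,r,D,A,B,z)$ with $\eta\ge1/K$ and $|z|\le d^6$, and let $\varphi(\pi)=\eta\tr(H^\flat-z)^{-1}$.

\emph{The mean.} Replace the summands $F_i+Z_i$ by their Gaussian counterparts one at a time. At each step apply Proposition~\ref{prop:one} conditionally on the other summands. The mean changes by $\lesssim d^{-1/2}$ per step. With Proposition~\ref{prop:gauss}, this gives
\begin{equation}\label{eq:mean}
|\E\varphi(\pi)/p-\eta S_\mu(z)|\le K^\kappa d^{-1/2}\le1/K\qquad\text{for }\mu\in\{\nu,\nu^{\rm g}\}.
\end{equation}

\emph{Deviations.} Let $\E_{\le i}$ be the conditional expectation given $g_1,\dots,g_i$. Let $\cE_i$ be the variable $\cE(F_i+Z_i)$ of Proposition~\ref{prop:one}, with $H_0=H^\flat-F_i-Z_i$. Since $\varphi-\cE_i$ does not depend on $g_i$,
\[
\varphi-\E\varphi=\sum_i\Delta_i,\qquad\Delta_i=(\E_{\le i}-\E_{\le i-1})\cE_i .
\]
By Jensen's inequality and \eqref{eq:expmom}, $\E_{\le i-1}\exp(K^5|\Delta_i|)\le25$. Therefore
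\begin{equation}\label{eq:LD}
\prob\big(|\varphi-\E\varphi|\ge p/K\big)\le25^ne^{-K^4p}\le e^{-K^3d^2/2}.
\end{equation}

\emph{The union bound.} The parameter $\pi$ ranges over a subset of a ball of radius $d^7$ in dimension at most $\kappa K^2d^2$. The entries of $H^\flat$ are polynomials in $r,D,A,B$, the $w_\theta(g_i)$, and moments of $w_\theta$. By Assumption~\ref{ass:gen}, $\varphi$ is Lipschitz in $\pi$ with constant $d^\kappa(1+\max_i\|g_i\|)^\kappa$. Hence $\E\varphi$ is $d^\kappa$-Lipschitz, and so is $\varphi$ on the event
\begin{equation}\label{eq:event}
\max_i\|g_i\|\le2\sqrt d,
\end{equation}
which has probability at least $1-ne^{-d/2}$. The parameter set contains a $d^{-\kappa}$-net of size $\exp(\kappa'K^2d^2\log d)$. Since $K$ is a power of $d$, \eqref{eq:LD} survives a union bound over this net. With \eqref{eq:mean}, we conclude that with probability at least $1-e^{-d/3}$, \eqref{eq:event} holds and
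\begin{equation}\label{eq:unif}
|S_{\hat\nu(H^\flat)}(z)-S_\mu(z)|\le\frac3{K\eta}\qquad\text{for all }\pi\text{ and }\mu\in\{\nu,\nu^{\rm g}\}.
\end{equation}
On \eqref{eq:event}, the matrices \eqref{eq:AB} have Frobenius norm at most $K^\kappa d^{3/2}\le d^2$. We may thus substitute them for $A$ and $B$.

\emph{The L\'evy distance.} On \eqref{eq:event}, the quantities $\|\cK\|$, $\|H^\flat\|$ and $\E\|\Hg\|$ are at most $d^4$. So each of the three Stieltjes transforms is within $d^5/(|z|\eta)$ of $-1/z$; for $\nu$ this follows from \eqref{eq:largez}. Hence \eqref{eq:unif} also holds for $|z|>d^6$, and its left side is always at most $2d^5/\eta^2$.

For a probability measure $\mu$, let $F^\mu_\eta$ be the distribution function of its convolution with the Cauchy law of scale $\eta$. Then $|\partial_\eta(F_\eta^\mu-F_\eta^{\mu'})(x)|\le|(S_\mu-S_{\mu'})(x+\mathrm i\eta)|$, and $F^\mu_\eta(x)\to1/2$ as $\eta\to\infty$. Integrating over $\eta\ge1/K$ shows that the distribution functions smoothed at scale $1/K$ differ by $O(K^{-1}\log d)$. This smoothing moves any measure by at most $K^{-1/2}$ in L\'evy distance. Adding the error of Lemma~\ref{lem:rank}, we obtain $\dL(\hat\nu(H),\mu)\le K^{-1/3}=d^{-\fc}$. \qed

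\section{Detailed analysis of deep networks}

\subsection{Derivatives of the network}

\begin{lem}\label{lem:deriv}
Consider a direction in $\R^P$ with hidden weight part $V$, hidden bias part $\beta$, and output layer part $(V',\beta')$. Put $\upsilon=Vh+\beta$. The first and second derivatives of $f_a$ in this direction are
\begin{gather*}
d^{-1/2}\langle\delta_a,\upsilon\rangle+(V'h^L+\beta')_a,\\
d^{-1/2}\big(\langle\upsilon,\Omega_a\upsilon\rangle+2\langle V^\top\delta_a,J\upsilon\rangle\big)+2\big(V'(J\upsilon)^L\big)_a .
\end{gather*}
Moreover, with $T^l=\partial z^l/\partial b$, the $l$-th block row of $J$ is $\diag(\sigma'(z^l))T^l$ for $l\ge1$, and
\begin{equation}\label{eq:Omega}
\Omega_a=\sum_{l=1}^L(T^l)^\top\diag\big(u_a^l\odot\sigma''(z^l)\big)T^l .
\end{equation}
\end{lem}
\begin{proof}
Let $h(t)$ be the activations after moving by $t$ in this direction. They are also the activations of the network with the original weights and with biases $b+t(Vh(t)+\beta)$. Hence $h'(0)=J\upsilon$, and these biases equal $b+t\upsilon+t^2VJ\upsilon+o(t^2)$. Taylor's formula in $b$ gives the two derivatives. Along a straight line in $b$, we have $\ddot z^l=W^l\ddot h^{l-1}$ and $\ddot h^l=\sigma''(z^l)\odot\dot z^l\odot\dot z^l+\sigma'(z^l)\odot\ddot z^l$. Unrolling this recursion gives \eqref{eq:Omega}.
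\end{proof}

\subsection{Proof of Theorem~\ref{thm:bulk}}\label{sec:verify}
We check Assumption~\ref{ass:gen} for $\Theta=\Theta_K$, with $K^\kappa$ in place of $K$ and $\cG=\{g:\omega\le K\}$. The recursions are
\[
\delta_a^l=\sigma'(z^l)\odot u_a^l,\qquad u_a^{l-1}=(W^l)^\top\delta_a^l,\qquad T^l=W^l\diag(\sigma'(z^{l-1}))T^{l-1}+\Pi^l .
\]
Here $\Pi^l$ selects layer $l$, $T^1=\Pi^1$, and $u^L_a$ is $\sqrt d$ times row $a$ of $W^{L+1}$. For every $g$, they give
\[
\|h\|\le K^\kappa(\sqrt d+\|g\|),\qquad\|u_a^l\|,\ \|\delta_a\|\le K^\kappa\sqrt d,\qquad\|T^l\|,\ \|J\|\le K^\kappa .
\]
By \eqref{eq:Omega}, it follows that $\|Q_a\|\le K^\kappa(1+\omega)$ and $\|Q_a\|_F\le K^\kappa\sqrt d$.

Now compare $g$ with $g'$, and mark values at $g'$ by a hat. The vectors $z^l$ and $h^l$ are $K^\kappa$-Lipschitz. The Frobenius norm of a diagonal matrix is the Euclidean norm of its diagonal, so $T^l$ and $J$ are $K^\kappa$-Lipschitz in Frobenius norm. For the backward signals we write
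\[
\delta_a^l-\hat\delta_a^l=\big(\sigma'(z^l)-\sigma'(\hat z^l)\big)\odot\hat u_a^l+\sigma'(z^l)\odot(u_a^l-\hat u_a^l).
\]
This involves the sup norm of $u_a^l$ only at $g'$. By downward induction on $l$, the differences of $u^l_a$ and of $\delta^l_a$ are at most $K^\kappa(1+\omega(g'))\|g-g'\|$. The same splitting gives this bound for $u_a^l\odot\sigma''(z^l)$. For a term $T^\top XT$ of \eqref{eq:Omega}, we use
\[
T^\top XT-\hat T^\top\hat X\hat T=T^\top(X-\hat X)T+(T-\hat T)^\top\hat XT+\hat T^\top\hat X(T-\hat T)
\]
and $\|\hat X\|\le K\omega(g')$. Altogether,
\[
\|w(g)-w(g')\|+|\omega(g)-\omega(g')|\le K^\kappa(1+\omega(g'))\|g-g'\|.
\]
Taking $g'\in\cG$ shows that $\omega\le K^\kappa(1+t)$ everywhere. This proves the displayed bounds of Assumption~\ref{ass:gen}.

The same recursions, applied to two values of $\theta$ and with the trivial bound $\omega\le K^\kappa\sqrt d$, show that $w$ is Lipschitz in $\theta$ with constant $K^\kappa\sqrt d(\sqrt d+\|g\|)$. The conditions on the dimensions are immediate.

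We apply Theorem~\ref{thm:gen} to $\cV$ and to each of its $L$ layers. The $\cV$-block omits at most $K^\kappa d$ rows and columns of $\widehat H$, which changes the spectral distribution function by at most $K^\kappa/d$. Theorem~\ref{thm:bulk} follows after decreasing $\fc$. \qed

\subsection{Proof of Theorem~\ref{thm:outliers}}
We need an elementary deviation bound.

\begin{lem}\label{lem:vector}
Let $X_1,\dots,X_n$ be independent random vectors with $\E\exp(|\langle S,X_i\rangle|/\lambda)\le2$ for all unit vectors $S$. With probability at least $1-e^{-x}$,
\[
\Big\|\sum_iX_i\Big\|\le2\lambda(n+x)+\Big(\sum_i\|X_i\|^2\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $m$ be the largest norm of a partial sum. Let $S_i$ be a unit vector in the direction of $X_1+\dots+X_{i-1}$, and put $\Xi=\sum_i|\langle S_i,X_i\rangle|$. Expanding the square gives $m^2\le\sum_i\|X_i\|^2+2m\Xi$, so $m\le2\Xi+(\sum_i\|X_i\|^2)^{1/2}$. By successive conditioning, $\E e^{\Xi/\lambda}\le2^n$.
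\end{proof}

Let $\chi=\nabla f-\Phi_c$. By Lemma~\ref{lem:deriv}, $\chi=\chi^{\rm lin}+d^{-1/2}\Lambda(Y)$. The map $\zeta\mapsto\chi^{\rm lin}$ has norm at most $K^\kappa$, because $\|\E_c\xi\|\le K^\kappa\sqrt d$. Thus $\chi$ is flat and $\|H_{\rm mid}\|\le K^\kappa$. By \eqref{eq:flat}, $\|\E\zeta\otimes Y\|_F\lesssim\sqrt d$ and $\|\E Y\otimes Y\|_F\lesssim d$. Hence
\begin{equation}\label{eq:mid}
\Big\|\frac1n\sum_i\E\chi_iD_i\chi_i^\top-H_{\rm mid}\Big\|_F\le K^\kappa .
\end{equation}

Let $S$ be symmetric with $\|S\|_F\le1$, and let $\varphi=\langle S,\chi D_i\chi^\top\rangle$. Flatness gives $\|S\chi\|_F\lesssim1$. The derivative of $\chi$ in $\zeta$ has norm $\lesssim1$, so \eqref{eq:P} gives $\varphi-\E\varphi\lesssim1$. For a suitable $\kappa$, the set
\[
\cG'=\cG\cap\{\|g\|\le2\sqrt d\}\cap\{\|S\chi\|_F+|\varphi-\E\varphi|\le K^\kappa\}
\]
therefore has measure at least $1/4$. For $g'\in\cG'$ and any $g$ we have $\|\chi(g)-\chi(g')\|_F\le K^\kappa\|g-g'\|$, since $\|\delta_a(g)\|$ and $\|h(g')\|$ are at most $K^\kappa\sqrt d$. It follows that
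\[
|\varphi-\E\varphi|\le K^\kappa\big(1+\dist(g,\cG')^2\big).
\]
By \eqref{eq:maurey}, the matrices $X_i=\chi_iD_i\chi_i^\top-\E\chi_iD_i\chi_i^\top$ satisfy the hypothesis of Lemma~\ref{lem:vector} with $\lambda=K^\kappa$. On the event \eqref{eq:event} we have $\|X_i\|_F\le K^\kappa d$. Similarly $\E\exp(\|Q_a\|/K^\kappa)\le2$, so $\sum_i\|Q_a(g_i)\|\le K^\kappa(n+x)$ with probability at least $1-e^{-x}$.

Take $x=K^\kappa d^2\log d$, and use a net in $(\theta,D)$ as in Section~\ref{sec:proofgen}. With probability at least $1-e^{-d/4}$, \eqref{eq:event} holds and, for all $\theta\in\Theta_K$ and admissible $D$,
\begin{equation}\label{eq:two}
\Big\|\frac1n\sum_i\chi_iD_i\chi_i^\top-H_{\rm mid}\Big\|_F+\frac1n\sum_{i,a}\|Q_a(g_i)\|\le(K\log d)^\kappa ,
\end{equation}
where we used \eqref{eq:mid}. In the expansion of $\frac1n\sum_i(\Phi_{c_i}+\chi_i)D_i(\Phi_{c_i}+\chi_i)^\top$, the terms containing $\Phi$ have total rank at most $2k\cC$. This proves (b).

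Taking $D_i=I$ in \eqref{eq:two} gives $\|\frac1n\sum_i\chi_i\chi_i^\top\|\le(K\log d)^\kappa$. By Cauchy--Schwarz, a bound of the same form holds for $\frac1n\sum_{i\in c}\chi_iD_i$, for $\frac1n\sum_i\chi_iD_i\chi_i^\top$, and for $\frac1n\sum_i\chi_ir_i$. The last of these is the gradient estimate in (a). Since $\|\Phi\|\le K^\kappa\sqrt d$, the first sum in \eqref{eq:H} is within $(K\log d)^\kappa\sqrt d$ of $\Phi\mathbf D\Phi^\top$. On \eqref{eq:event}, Lemma~\ref{lem:deriv} gives $\|\nabla^2f_a\|\le K^\kappa\sqrt d(1+\|Q_a\|)$. By \eqref{eq:two}, the second sum in \eqref{eq:H} has norm at most $(K\log d)^\kappa\sqrt d$. This proves (a). \qed

\section{Examples with explicit effective spectra}
We now work in the odd setting. The number $K$ is fixed, and constants may depend on $K$, $L$ and $\sigma$. Freezing the biases does not affect the blocks of the hidden weights, so the conclusions of Theorem~\ref{thm:gen} are available for them by Section~\ref{sec:verify}.

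\subsection{The block of the last hidden layer}
Take $\cV=\R^{d_L}\otimes\R^{d_{L-1}}$, the directions of $W^L$, so that $p=d_Ld_{L-1}$. The terms containing $J$ vanish on this space, because $h^{L-1}$ does not depend on $b^L$. The $(L,L)$ block of $\Omega$ is $\diag(q)$. Hence, for any $X$, we have $[Q\otimes X]=\diag(q)\otimes X^h$, where $X^h$ is the block of $X$ indexed by $h^{L-1}$.

As functions of $x$, the vectors $h^{L-1}$ and $q$ are odd, while $\delta^L$ is even. So the first and third terms of \eqref{eq:K} vanish, as does the second term of \eqref{eq:gamma}. Write $C_1=\Cov(\delta^L)$ and $C_2=\Cov(q)$, and let $\tr_2$ be the partial trace over the second factor. Using \eqref{eq:Si} for $\cS$, we find
\begin{equation}\label{eq:odd}
\cK=\diag(\alpha)\otimes\Sigma^h,\qquad\Cov\gamma=C_1\otimes\Sigma^h,\qquad\cS[M]=\frac{d\rho}n\Big(C_2\odot\tr_2\big(M(I\otimes\Sigma^h)\big)\Big)\otimes\Sigma^h .
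\end{equation}

\subsection{One hidden layer}
\begin{proof}[Proof of Corollary~\ref{cor:two}]
Here $\Sigma^h=I_d$. The diagonal of $C_1$ is $C_1'=\diag(v_j)$, and $\beta_j=d^2\rho\,(C_2)_{jj}/n$. Since $\sigma'$ is even, its Hermite expansion has no linear term. So $|(C_1)_{jj'}|$ is at most a constant times the squared cosine of the angle between $w_j$ and $w_{j'}$, and $\|C_1-C_1'\|_F^2\le Cm\Delta$. The Powers--St{\o}rmer inequality \cite{PS} gives
\[
\|C_1^{1/2}-C_1'^{1/2}\|_F^2\le\|C_1-C_1'\|_1\le Cm\Delta^{1/2}.
\]
We can therefore couple $\gamma$ with a Gaussian vector $\gamma'$ of covariance $C_1'\otimes I$ so that $\E\|\gamma-\gamma'\|^2\le Cp\Delta^{1/2}$. Substituting $\gamma'$ for $\gamma$ in every term of \eqref{eq:Hg} changes $\Hg$ by at most $Cp\Delta^{1/4}$ in expected trace norm. It thus changes $S_{\nu^{\rm g}}(z)$ by at most $C\Delta^{1/4}/\eta^2$.

Apply Proposition~\ref{prop:gauss} to the modified model. By \eqref{eq:odd}, its fixed point iteration preserves matrices of the form $\diag(t_j)\otimes I_d$, and on these the equation is \eqref{eq:scalar}. Lemma~\ref{lem:MDE} gives existence and uniqueness. Finally, measures at L\'evy distance $\eps$ have Stieltjes transforms within $C_z\eps$, by integration by parts. Theorem~\ref{thm:gen} completes the proof.
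\end{proof}

\subsection{The index of critical points}
\begin{proof}[Proof of Corollary~\ref{cor:saddle}]
The differential equation for $\sigma$ gives
\begin{equation}\label{eq:alpha}
\alpha_j=d\,\big(e_1a_j\partial_{a_j}\risk+e_2\langle w_j,\nabla_{w_j}\risk\rangle\big).
\end{equation}
Hence $\|\cK\|_F^2\le Cd^3\|\nabla\risk\|^2\le C\eps^2p$.

In the Gaussian model \eqref{eq:Hg}, let $\Pi$ be the projection onto the orthogonal complement of $\gamma^{(1)},\dots,\gamma^{(n)}$. It is independent of $\cN$, and its rank is at least $p-n\ge p/(K+1)$. Put $X=\Pi\cN\Pi$, so that $\Pi\Hg\Pi=X+\Pi\cK\Pi$. The matrix $\tau=\tr_2(\Pi(I\otimes\Sigma^h))$ is positive semidefinite, with $\tr\tau\ge p/(K(K+1))$. By the Schur product theorem, $\tau\odot\tau\succeq0$. Therefore
\[
\tr(\Pi\cS[\Pi])=\frac{d\rho}n\tr\big(C_2(\tau\odot\tau)\big)\ge\frac{d}{K^2n}\sum_j\tau_{jj}^2\ge\frac{d\,(\tr\tau)^2}{K^2n\,d_L}\ge\frac pC .
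\]
So $\E\tr X^2\ge p/C$. By \eqref{eq:nck} and \eqref{eq:partial}, used with the present fixed $K$,
\[
\E\tr X^4\le\E\tr\cN^4\le3p\|\cS[I]\|^2\le Cp .
\]
The mean spectral measure of $X$ is symmetric, since $\cN$ and $-\cN$ have the same law. By the Paley--Zygmund inequality, it gives mass at least $4\eps_0$ to $(-\infty,-4\eps_0]$, for a constant $\eps_0>0$ that does not depend on $\eps$.

The matrix $\Pi\cK\Pi$ has at most $C\eps^2p/\eps_0^2$ eigenvalues above $\eps_0$, and this is at most $\eps_0p$ if $\eps$ is small. By Weyl's inequalities and interlacing, $\nu^{\rm g}((-\infty,-3\eps_0])\ge3\eps_0$. By Theorem~\ref{thm:gen}, the $W^L$-block of $d\nabla^2\risk$ has at least $2\eps_0p$ eigenvalues below $-2\eps_0$. By interlacing, so does the full matrix. Since $P\le Cp$, the claim follows for small $\eps$.
\end{proof}

\begin{rem}\label{rem:sharp}
The threshold is sharp. Let $L=1$, $d_1=d$, $\sigma=\operatorname{erf}$ and $x\sim N(0,I_d)$. Let $W^1$ be orthogonal and $a_j=d^{-1/2}$, and suppose that $n/P$ tends to a limit larger than one. For small $\lambda>0$, let $r$ be a vertex of the polytope
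\[
\Big\{r\in[-\lambda,\lambda]^n:\ \sum_ir_i\nabla f(x_i)=0\Big\}.
\]
At least $n-P$ of its coordinates equal $\pm\lambda$. For the square loss with labels $y_i=f(x_i)-r_i$, the point $\theta$ is then critical, with $\lambda^2(1-P/n)\le\rho\le\lambda^2$. It satisfies the four displayed conditions of Corollary~\ref{cor:saddle} for a large constant $K$. By \eqref{eq:alpha} we have $\alpha=0$, so its bulk is given by \eqref{eq:PB}. This law is supported to the right of $v(1-\sqrt{p/n})^2-2\sqrt\beta$, which is positive for small $\lambda$. The fraction of negative eigenvalues therefore tends to zero.
\end{rem}

\end{document}
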